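\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\del}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}

\title{Lagrangian Analyticity from a Neumann Series,\\
and Two Explicit Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hernandez gave a criterion for the particle trajectories of a fluid
model to be analytic in time. He verified it for vortex patches and for
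the pressureless Euler-Poisson system, and showed that analyticity can
fail for smooth solutions of the compressible Euler and Vlasov-Poisson
equations. We give short proofs of all these theorems.

Both positive results come from one observation: the Newtonian field,
read in Lagrangian variables, solves a divergence-form equation that is
inverted by a Neumann series. For patches, an explicit corrector removes
the jump at the boundary. No singular integral on a domain, or with a
kernel depending on the flow, has to be estimated.

Both counterexamples are explicit. One is a simple wave. The other is a
fast particle entering a rotationally symmetric cloud.
\end{abstract}

\tableofcontents

\section{Introduction}

A fluid particle can move analytically in time through a velocity field
that is barely differentiable in space. In many models the trajectory
map, defined by
\[
\frac{dX}{dt}(\al,t)=u(X(\al,t),t),\qquad X(\al,0)=\al,
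\]
solves a closed ODE in a function space, and one can look for solutions
in complex time. This approach goes back to Serfati \cite{Se}. Hernandez
\cite{H} reduced it to two properties of the right hand side, local
boundedness and preservation of analyticity. His main result has five
parts: this criterion, analyticity for vortex patches, analyticity for
the pressureless Euler-Poisson system, and counterexamples for the
compressible Euler and Vlasov-Poisson equations. We prove all five, as
Theorems \ref{ode}, \ref{patch}, \ref{ep}, \ref{ce} and \ref{vp},
without using any result of \cite{H}.

Two other approaches are close to ours. Zheligovsky and Frisch \cite{ZF}
bound the Taylor coefficients of the flow recursively, in a Banach
algebra on which the operators $\del_i\del_j\Delta^{-1}$ are bounded.
Our Assumption \ref{alg} is essentially their hypothesis. Burgu\'es and
Mateu \cite{BM} carried the recursion over to $C^{1,\mu}$ patches,
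through a detailed study of the Beurling transform at the boundary. The
second approach conjugates an elliptic operator by the flow and applies
the analytic implicit function theorem; see Shnirelman \cite{Sh} and
Inci \cite{In}, and \cite{LR} for the same device in potential theory.
Inci treats the ion Euler-Poisson system in $H^s$, $s>5/2$, and he too
differentiates the Poisson equation to avoid losing a derivative. Some
regularity is needed for any such result, since merely bounded vorticity
does not give analytic trajectories \cite{LZ}.

In Section 2 we prove the criterion, on the same plan as \cite{H} but
more briefly. Nearly all the work in the positive results of \cite{H}
lies in checking local boundedness. We do this once, in
Proposition \ref{key}, for all dimensions and a class of function
spaces. The proof uses only the weak form of the Poisson equation, so it
applies to maps whose gradient jumps. It needs no recursion for Taylor
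coefficients.

In Section 3 we treat vortex patches. One explicit formula, in
Lemma \ref{lift}, takes the place of the truncated singular integrals,
the geometric lemma and the tangential vector fields of \cite{H}, and of
the boundary analysis of \cite{BM}. In Section 4 we treat the
Euler-Poisson system. Plancherel's theorem replaces the differentiation
formulae of all orders and the $L^2$ theory of non-convolution kernels.
The hypotheses weaken at no cost, from $C^2$ to $C^{1,\mu}$ boundaries
and from $s\ge6$ to $s>5/2$.

Sections 5 and 6 use an idea that Hernandez introduced for compressible
flow: a particle that has not yet felt a disturbance cannot begin to
feel it analytically. In Section 5 a simple wave realizes this, with no
long-time existence theory or virial argument. In Section 6 we show that
the same idea settles the Vlasov-Poisson system, because a rotationally
symmetric shell exerts no force inside itself. This replaces the
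infinite sequence of perturbations in \cite{H}.

Besides textbook analysis, we use the H\"older and $L^p$ estimates for
the Laplacian on the whole plane, and the standard well-posedness
theorems for the equations. Each is stated where it is needed.

\section{A general method for Lagrangian analyticity}

\subsection{Analytic solutions of the ODE in a Banach space}

Let $Y$ be a complex Banach space of $\C^m$-valued functions on a set
$\Omega$, on which point evaluations are continuous. Write
$B_\delta=\{y\in Y:\|y\|\le\delta\}$ and $d_r=\{z\in\C:|z|<r\}$.
Following \cite{H}, a map $G:B_\delta\to Y$ \emph{preserves analyticity}
if $z\mapsto G(y_z)(\al)$ is analytic for every $\al\in\Omega$ whenever
$z\mapsto y_z$ is an analytic $Y$-valued map from a disc $d_r$ into
$B_\delta$. One should think of $y$ as the displacement $X-\Id$.

\begin{theo}\label{ode}
Suppose that $G:B_\delta\to Y$ preserves analyticity and that
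$\|G\|\le M$. If $0<\epsilon\le\delta/2$ and $0<r\le\epsilon/(4M)$, then
\[
\frac{dy}{dt}=G(y),\qquad y_0=0,
\]
has exactly one analytic solution $y:d_r\to B_\epsilon$.
\end{theo}

\begin{proof}
First, $f(z)=G(y_z)$ is analytic as a $Y$-valued map whenever $y_z$ is.
We recall the argument of Arendt and Nikolski \cite{AN}. Let $W$ be the
space of $\ell\in Y^*$ for which $\ell\circ f$ is analytic. Since $f$ is
bounded, Montel's theorem shows that $W$ meets the unit ball in a
weak-$*$ closed set. By the Krein-\v Smulian theorem $W$ is weak-$*$
closed. It contains the point evaluations, which separate $Y$, so
$W=Y^*$. Weakly analytic maps are analytic.

Next, for distinct $y,y'\in B_{\delta/2}$ put $R=\delta/(2\|y'-y\|)$.
The map $\lambda\mapsto G(y+\lambda(y'-y))-G(y)$ is analytic on $d_R$,
bounded by $2M$, and zero at $0$. Hence
\[
\|G(y')-G(y)\|\le\frac{2M}{R}=\frac{4M}{\delta}\|y'-y\|,
\]
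by the Schwarz lemma if $R>1$, and trivially otherwise. Thus
$y\mapsto\int_0^tG(y_z)\,dz$ maps the complete metric space of analytic
maps $d_r\to B_\epsilon$ to itself, and contracts the supremum distance
by the factor $4Mr/\delta\le1/2$.
\end{proof}

In our applications $G$ commutes with complex conjugation. Then
$\overline{y_{\bar t}}$ is also a solution, so $y_t$ is real for real
$t$.

\subsection{The field operator}

Let $d\ge2$, and let $K$ be the kernel of $\na\Delta^{-1}$, continued to
complex arguments by the principal branch:
\[
K(z)=\frac{z}{|S^{d-1}|\,(z\cdot z)^{d/2}},\qquad
z\cdot z=\sum_i z_i^2 .
\]
Fix a real, bounded, compactly supported function $\rho$ that vanishes
outside an open set $\Omega\subset\R^d$. For $X=\Id+\xi$, where
$\xi:\Omega\to\C^d$ and $\Lip\xi\le1/4$, define
\begin{equation}\label{F}
F(X)(\al)=\int K(X(\al)-X(\be))\,\rho(\be)\,d\be .
\end{equation}
The vector $z=X(\al)-X(\be)$ satisfies
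$\big|z\cdot z-|\al-\be|^2\big|\le\frac9{16}|\al-\be|^2$. So $K$ is
analytic near $z$ when $\al\neq\be$, and
\begin{equation}\label{Kbd}
|K(z)|\le C|\al-\be|^{1-d},\qquad |\na K(z)|\le C|\al-\be|^{-d}.
\end{equation}

\begin{lem}\label{pres}
We have $|F(X)(\al)|\le C(1+|\al|)^{1-d}$, with $C$ independent of $X$.
If $\Lip\xi_z\le1/4$ and $\xi_z(\al)$ is analytic in $z$ for each $\al$,
then so is $F(\Id+\xi_z)(\al)$.
\end{lem}

\begin{proof}
The integrand is analytic in $z$ for $\be\ne\al$, and is dominated by
$C|\al-\be|^{1-d}|\rho(\be)|$. The integral of this bound is at most
$C(1+|\al|)^{1-d}$.
\end{proof}

\subsection{Local boundedness from the Poisson equation}

It remains to bound the Jacobian matrix $DF(X)$. If $1<p<d$, then $K$ is
integrable near $0$ and belongs to $L^{p'}$ away from $0$. Convolution
with $K$ therefore maps $L^p\cap L^\infty$ boundedly into $C_0$, the
continuous functions vanishing at infinity. Also
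$\Delta(K_j*f)=\del_jf$ in distributions.

\begin{assumption}\label{alg}
$\cA$ is a Banach space of complex functions on $\R^d$, continuously
embedded in $L^p\cap L^\infty$ for some $1<p<d$, such that for
$f,g\in\cA$
\[
\|\bar f\|_\cA=\|f\|_\cA,\qquad
\|fg\|_\cA\le C\|f\|_\cA\|g\|_\cA,\qquad
\|\del_i(K_j*f)\|_\cA\le C\|f\|_\cA .
\]
\end{assumption}

\begin{prop}\label{key}
Let $\cA$ satisfy Assumption \ref{alg}, and let $\rho\in\cA$ be real and
compactly supported. There are $\delta,C>0$ such that
$\|DF(\Id+\xi)\|_\cA\le C$ for every Lipschitz $\xi:\R^d\to\C^d$ with
$\|D\xi\|_\cA\le\delta$.
\end{prop}

\begin{proof}
In the first two steps we allow $\|D\xi\|_\cA\le3\delta$. For small
$\delta$ this gives $\Lip\xi\le1/4$.

\emph{The series.} Put
\[
X=\Id+\xi,\qquad J=\det DX,\qquad
N=(DX)^{-1}=\sum_{n\ge0}(-D\xi)^n,\qquad A=JNN^{\mathsf T}.
\]
The entries of $N-I$ and $A-I$ lie in $\cA$ and have norm $O(\delta)$.
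For $g\in\cA^d$ let $Tg=\sum_kK_k*g_k$. Then $\Delta Tg=\dv g$, and
$\na T$ is bounded on $\cA^d$. For small $\delta$ the operator
$(I-A)\na T$ has norm at most $1/2$. Fix $j$ and set
\begin{equation}\label{series}
g=\sum_{n\ge0}\big[(I-A)\na T\big]^n(\rho Ne_j),\qquad v=Tg .
\end{equation}
Then $v\in C_0$ and $\|\na v\|_\cA\le C$. Since
$g+(A-I)\na v=\rho Ne_j$ and $\dv g=\Delta v$,
\begin{equation}\label{pde}
\dv(A\na v)=\dv(\rho Ne_j).
\end{equation}
It now suffices to show that $v$ is the $j$th component of $F(X)$.

\emph{Real maps.} If $\xi$ is real, then $X$ is a bi-Lipschitz
homeomorphism of $\R^d$ and $J>0$. Put $w=v\circ X^{-1}$ and
$\tilde\rho=(\rho/J)\circ X^{-1}$. For $\chi\in C_c^\infty$, test
\eqref{pde} against the compactly supported Lipschitz function
$\psi=\chi\circ X$. We have $(\na w)\circ X=N^{\mathsf T}\na v$ and
$(\na\chi)\circ X=N^{\mathsf T}\na\psi$ almost everywhere, so the
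substitution $x=X(\al)$ gives
\[
\int\na w\cdot\na\chi\,dx=\int A\na v\cdot\na\psi\,d\al
=\int\rho Ne_j\cdot\na\psi\,d\al=\int\tilde\rho\,\del_j\chi\,dx .
\]
Thus $w-K_j*\tilde\rho$ is harmonic. It vanishes at infinity, so it is
zero. Hence $v=(K_j*\tilde\rho)\circ X=F_j(X)$.

\emph{Complex maps.} We continue analytically along a line, a device
also used in \cite[Section 3]{H}. Given $\|D\xi\|_\cA\le\delta$, let
$\xi_\lambda=\operatorname{Re}\xi+\lambda\operatorname{Im}\xi$ for
$|\lambda|<2$, so that $\|D\xi_\lambda\|_\cA\le3\delta$. The series
above converge uniformly in $\lambda$, so the corresponding
$v_\lambda(\al)$ is analytic in $\lambda$. By Lemma \ref{pres}, so is
$F_j(\Id+\xi_\lambda)(\al)$. The two agree for real $\lambda$, and hence
at $\lambda=i$.
\end{proof}

\section{Lagrangian analyticity for vortex patches}

\subsection{The Lagrangian setting}

In the plane the incompressible Euler equations take the form
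\begin{equation}\label{euler}
\del_t\omega+\dv(u\omega)=0,\qquad u=K^\perp*\omega,
\end{equation}
where $(a,b)^\perp=(-b,a)$. By Yudovich's theorem (\cite{Y},
\cite[Chapter 8]{MB}), bounded compactly supported initial vorticity
gives a global weak solution, which is unique among those with $\omega$
bounded in $L^1\cap L^\infty$. Its velocity is log-Lipschitz and so has
unique trajectories. For $\omega_0=1_\Omega$ these satisfy
\begin{equation}\label{patchode}
\frac{dX}{dt}=F(X)^\perp,\qquad X|_{t=0}=\Id,
\end{equation}
with $\rho=1_\Omega$ in \eqref{F}. We will solve \eqref{patchode} in
complex time in $C^{1,\mu}(\Omega)$.

Fix $\mu\in(0,1)$ and a bounded open set $\Omega$ of class $C^{1,\mu}$.
This includes the $C^2$ patches of \cite{H}, for every $\mu$. Choose a
defining function $\vp\in C^{1,\mu}(\R^2)$, equal to $-1$ outside a
compact set, with
\[
\Omega=\{\vp>0\},\qquad\del\Omega=\{\vp=0\},\qquad
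\na\vp\ne0\ \text{ on }\del\Omega .
\]

Let $\cA_0=C^\mu(\R^2)\cap L^{3/2}(\R^2)$, where the $C^\mu$ norm
includes the supremum. The classical H\"older and Calder\'on-Zygmund
estimates \cite[Chapters 4 and 9]{GT} say that $f\mapsto\del_i(K_j*f)$
is bounded on $\cA_0$. We enlarge this algebra so that it contains
$1_\Omega$:
\[
\cA=\cA_0+1_\Omega\cA_0,\qquad
\|f\|_\cA=\inf\{\|f_0\|_{\cA_0}+\|f_1\|_{\cA_0}:f=f_0+1_\Omega f_1\}.
\]

\subsection{Removing the jump}

Write $L=\del_1-i\del_2$ and $\kappa=K_1+iK_2$. Then $L\kappa$ is the
Dirac mass, so $\kappa*Lk=k$ for every compactly supported Lipschitz
function $k$. We look for a $k$ such that $Lk$ has a prescribed jump
across $\del\Omega$. The formula below is the classical lifting of a
normal derivative, from the theory of traces.

\begin{lem}\label{lift}
For $f\in C^\mu(\R^2)$ there is a function $h$, supported in a fixed
ball, with $\|h\|_{C^{1,\mu}}\le C\|f\|_{C^\mu}$ and with $h=0$ and
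$Lh=f$ on $\del\Omega$.
\end{lem}

\begin{proof}
Fix $\eta\in C_c^\infty(\R^2)$ with $\int\eta=1$, and define
\[
g=\frac{f\,\overline{L\vp}}{|\na\vp|^2+\vp^2},\qquad
P(x,s)=s\int g(x+sy)\eta(y)\,dy,\qquad h(x)=P(x,\vp(x)).
\]
The denominator is bounded below, so $\|g\|_{C^\mu}\le C\|f\|_{C^\mu}$.
Since $\na\vp$ has compact support and $\vp$ is bounded, $g$ and $h$ are
supported in a fixed ball. Integration by parts in $y$, first for smooth
$g$ and then by uniform approximation, gives
\begin{align*}
\na_xP(x,s)&=-\int g(x+sy)\,\na\eta(y)\,dy,\\
\del_sP(x,s)&=\int g(x+sy)\,\big(\eta-\dv(y\eta)\big)(y)\,dy .
\end{align*}
Both have $C^\mu(\R^3)$ norm at most $C\|g\|_{C^\mu}$, and the bound on
$h$ follows by the chain rule. At $s=0$ we have $P=0$, $\na_xP=0$ and
$\del_sP=g$. So on $\del\Omega$ we get $h=0$ and $Lh=g\,L\vp=f$.
\end{proof}

The bound in the next lemma is known in several forms; see
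\cite{MOV,BM}, and \cite{D} for a related use of an auxiliary function
in transmission problems. Lemma \ref{lift} reduces it to the case with
no boundary.

\begin{lem}\label{jump}
The space $\cA$ satisfies Assumption \ref{alg}.
\end{lem}

\begin{proof}
It is complete, being a quotient of $\cA_0\times\cA_0$ by a closed
subspace. The embedding, with $p=3/2$, and the conjugation and product
properties are inherited from $\cA_0$. It remains to bound the gradient
of $K*(1_\Omega f)$ for real $f\in\cA_0$. The components of this field
are the real and imaginary parts of $\kappa*(1_\Omega f)$.

Take $h$ from Lemma \ref{lift}. Since $h=0$ on $\del\Omega$, the
function $k=1_\Omega h$ is Lipschitz and $\na k=1_\Omega\na h$. Since
$f-Lh=0$ on $\del\Omega$, and every segment leaving $\Omega$ meets
$\del\Omega$, the function $e=1_\Omega(f-Lh)$ is H\"older on the whole
plane, with $\|e\|_{\cA_0}\le C\|f\|_{\cA_0}$. Now $1_\Omega f=Lk+e$, so
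\[
\na\big(\kappa*(1_\Omega f)\big)=1_\Omega\na h+\na(\kappa*e).
\]
Both $\na h$ and $\na(\kappa*e)$ have $\cA_0$ norm at most
$C\|f\|_{\cA_0}$.
\end{proof}

\subsection{The main bound and analyticity of trajectories}

\begin{theo}\label{patch}
Let $\Omega$ be a bounded open set of class $C^{1,\mu}$, and let
$Y=C^{1,\mu}(\overline\Omega;\C^2)$.
\begin{enumerate}
\item[(i)] There are $\delta,C>0$ such that $\|F(X)\|_Y\le C$ whenever
$\|X-\Id\|_Y\le\delta$.
\item[(ii)] There are $\epsilon,r>0$ such that \eqref{patchode} has
exactly one solution for which $X-\Id:d_r\to B_\epsilon\subset Y$ is
analytic.
\item[(iii)] For real $t$ this solution is the trajectory map of the
vortex patch $\omega_0=1_\Omega$. In particular $X(\al,t)$ is analytic
in $t$ for every $\al\in\overline\Omega$.
\end{enumerate}
\end{theo}

\begin{proof}
Any $\xi\in Y$ has an extension to $\R^2$ that is supported in a fixed
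ball and has $C^{1,\mu}$ norm at most $C\|\xi\|_Y$
\cite[Lemma 6.37]{GT}. The extension satisfies
$\|D\xi\|_\cA\le C\|\xi\|_Y$, and the values of $F(\Id+\xi)$ on
$\overline\Omega$ do not depend on it. Restriction to $\Omega$ maps
$\cA$ boundedly into $C^\mu(\Omega)$. So (i) follows from
Lemma \ref{pres}, Proposition \ref{key} and Lemma \ref{jump}. Then (ii)
follows from Lemma \ref{pres} and Theorem \ref{ode}.

For real $t$, let $\omega_t$ be the push-forward of $1_\Omega\,d\al$ by
the real bi-Lipschitz map $X(\cdot,t)$. Its density and support are
bounded uniformly in $t$. With $u=K^\perp*\omega$, equation
\eqref{patchode} reads $dX/dt=u(X,t)$. Hence for every test function
$\chi$,
\[
\frac d{dt}\int\chi\,\omega_t\,dx
=\frac d{dt}\int_\Omega\chi(X(\al,t))\,d\al
=\int u\cdot\na\chi\;\omega_t\,dx .
\]
So $\omega$ is the Yudovich solution of \eqref{euler}, and the curves
$X(\al,\cdot)$ are its trajectories.
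\end{proof}

\begin{rem}
A $C^{1,\mu}$ patch remains a $C^{1,\mu}$ patch for all time
\cite{Ch,BC}. The theorem can therefore be applied at any initial time,
and each of these trajectories is analytic on all of $\R$.
\end{rem}

\section{Lagrangian analyticity for pressureless Euler-Poisson flow}

We turn to the system on $\R^3$
\begin{equation}\label{EP}
\del_t\rho+\dv(\rho u)=0,\qquad
\del_tu+u\cdot\na u=q\,K*\rho,\qquad q=\pm1 .
\end{equation}
By a solution on a time interval containing $0$ we mean a pair with
$u\in C^1$, $\na u$ bounded and $\rho$ continuous, the first equation
holding in distributions. The density is then the push-forward of
$\rho_0$ by the trajectory map. So, with $\rho_0$ as the weight in
\eqref{F},
\begin{equation}\label{epode}
\frac{d^2X}{dt^2}=qF(X),\qquad X|_{t=0}=\Id,\qquad
\frac{dX}{dt}\Big|_{t=0}=u_0 .
\end{equation}
The following theorem contains the case $\rho_0\in C^s_c$, $u_0\in H^s$,
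$s\ge6$ of \cite{H}.

\begin{theo}\label{ep}
Let $s>5/2$ and $u_0\in H^s$, and let $\rho_0\in H^{s-1}$ have compact
support. Then \eqref{epode} has a solution with
$X-\Id:d_r\to H^s$ analytic, for some $r>0$. For small real $t$ it
coincides with the trajectory map of any solution of \eqref{EP} with
these data. In particular, every trajectory is analytic at $t=0$.
\end{theo}

\begin{proof}
Since $s-1>3/2$, the space $\cA=H^{s-1}$ is an algebra embedded in
$L^2\cap L^\infty$. The operators $\del_i\del_j\Delta^{-1}$ are bounded
on it by Plancherel's theorem, so Assumption \ref{alg} holds with $p=2$.
For $\|X-\Id\|_{H^s}$ small, Proposition \ref{key} bounds $DF(X)$ in
$H^{s-1}$, and Lemma \ref{pres} bounds $F(X)$ in $L^2$. Thus
$\|F(X)\|_{H^s}\le C$. By Lemma \ref{pres} again, Theorem \ref{ode}
applies to
\[
G(\xi,W)=\big(u_0+W,\ qF(\Id+\xi)\big)
\quad\text{on}\quad Y=H^s\times H^s .
\]
This gives the analytic solution $X=\Id+\xi$.

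Let $\tilde X$ be the trajectory map of a solution of \eqref{EP}. For
small $t$, Gronwall's inequality gives $\Lip(\tilde X-\Id)\le1/4$. Both
maps solve \eqref{epode} and $F$ is bounded, so
$\ell(t)=\sup_\al|X(\al,t)-\tilde X(\al,t)|$ is finite and continuous.
Applying \eqref{Kbd} to the convex combinations of $X$ and $\tilde X$,
we find
\begin{align*}
|F(X)(\al)-F(\tilde X)(\al)|
&\le C\int\min\big(|\al-\be|^{-2},\,\ell\,|\al-\be|^{-3}\big)
|\rho_0(\be)|\,d\be\\
&\le C\ell\log(e+1/\ell).
\end{align*}
Hence $\ell(t)\le C\big|\int_0^t\ell\log(e+1/\ell)\,d\tau\big|$ for
small $t$, and Osgood's lemma gives $\ell=0$.
\end{proof}

\section{Counterexample for compressible flow}

The isentropic Euler equations in the plane are
\begin{equation}\label{CE}
\del_t\rho+\dv(\rho u)=0,\qquad
\del_tu+u\cdot\na u+\rho^{-1}\na p=0,\qquad p=A\rho^\gamma,
\end{equation}
with $A>0$ and $\gamma>1$. We send one of Riemann's simple waves
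\cite{CF} into gas at rest, and follow the particle that it reaches at
time $0$.

\begin{theo}\label{ce}
For some $T>0$, the system \eqref{CE} has a $C^\infty$ solution on
$\R^2\times[-T,T]$, with density bounded above and away from zero, one
of whose trajectories is not analytic at $t=0$, even from the right.
\end{theo}

\begin{proof}
Let $c=\sqrt{p'(\rho)}$ and $\theta=(\gamma-1)/2$. For $u=(w,0)$, with
$w$ and $c$ depending only on $(x_1,t)$, the equations become
\[
\del_tc+w\,\del_1c+\theta c\,\del_1w=0,\qquad
\del_tw+w\,\del_1w+\theta^{-1}c\,\del_1c=0 .
\]
If $c=1+\theta w$, both reduce to $\del_tw+(1+(1+\theta)w)\del_1w=0$.
Take $w_0\in C^\infty(\R)$, positive on $(-1,0)$ and zero elsewhere. For
small $T<1$, the formula
\[
w\big(y+(1+(1+\theta)w_0(y))t,\ t\big)=w_0(y),\qquad |t|\le T,
\]
defines a smooth solution. It is positive for $t-1<x_1<t$ and zero
elsewhere.

Since $w(0,t)=0$ for $t\le0$, the particle with $X(0)=0$ is at rest for
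$t\le0$. Its Taylor series at $t=0$ therefore vanishes. Since $w(0,t)>0$
for $0<t\le T$, it does not remain at the origin on any interval
$[0,\tau]$ with $\tau>0$.
\end{proof}

\begin{rem}
The data can be made constant outside a compact set, as they are in
\cite{H}, by cutting them off for large $|x_2|$. Smooth solutions of
symmetric hyperbolic systems exist for a short time and have a finite
speed of propagation \cite[Chapter 2]{Ma}. So the solution is unchanged
near $(x,t)=(0,0)$.
\end{rem}

\section{Counterexample for Vlasov-Poisson flow}

\subsection{Phase space formulation and rotational symmetry}

The Vlasov-Poisson system on $\R^2\times\R^2$ is
\begin{equation}\label{VP}
\del_tf+v\cdot\na_xf+E_f\cdot\na_vf=0,\qquad
E_f=q\,K*\int f\,dv,\qquad q=\pm1 .
\end{equation}
Its trajectories solve $\dot X=V$, $\dot V=E_f(X,t)$, with
$(X,V)|_{t=0}=\zeta$. They preserve phase space volume and the value of
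$f$.

As in \cite{H}, we rely on the classical global existence theorem
\cite{UO,Ho}. Nonnegative data in $C^1_c$ give a unique classical
solution for all $t\in\R$, with bounded support on bounded time
intervals. For data in $C_c^\infty$ this solution is $C^\infty$. Indeed,
$E_f$ is $C^{1,\mu}$ in $x$. If it is $C^{k,\mu}$ in $x$, locally
uniformly in $t$, then so are the flow and $f$, and Schauder's estimate
makes $E_f$ of class $C^{k+1,\mu}$. Time derivatives are then read off
from \eqref{VP}.

Call a function of $(x,v)$ \emph{symmetric} if it is invariant under
simultaneous rotation of $x$ and $v$. By uniqueness, symmetric data give
a symmetric solution, whose flow commutes with rotations. A symmetric
function $g$ has a radial spatial density, so Gauss's law gives
\begin{equation}\label{gauss}
E_g(x,t)=\frac{q\,m_g(|x|,t)}{2\pi}\,\frac{x}{|x|^2},\qquad
m_g(R,t)=\int_{|y|<R}\int g(y,v,t)\,dv\,dy .
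\end{equation}

\subsection{Construction of the counterexample}

Let $b\in C^\infty(\R^2)$ be radial, positive in the open unit disc and
zero elsewhere. The \emph{cloud} is the initial datum
$g_0(x,v)=b(x)b(v)$.

\begin{theo}\label{vp}
For the global $C^\infty$ solution $f$ of \eqref{VP} with initial datum
$g_0$, the trajectory starting at $\zeta_0=(e_1,-4e_1)$ is not analytic
at $t=0$, even from the right.
\end{theo}

\begin{proof}
Write $X(t)=X(\zeta_0,t)$ and $R(t)=|X(t)|$, and let $M$ be the total
mass. By \eqref{gauss},
\begin{equation}\label{mass}
2\pi q\,X(t)\cdot\ddot X(t)=m_f(R(t),t).
\end{equation}
Choose $\tau>0$ so that, for $|t|\le\tau$, we have $R>0$ and
$\dot R<-2$, and every trajectory starting in the support of $g_0$ has
speed less than $2$.

For $-\tau\le t<0$, all the mass lies in $|x|\le1+2|t|$, while
$R(t)>1+2|t|$. So $m_f(R(t),t)=M$.

For $0<t\le\tau$ we have $R(t)+2t<1$. The particles that start in the
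annulus $R(t)+2t<|x|<1$ have positive total mass, and at time $t$ they
lie in $|x|>R(t)$. So $m_f(R(t),t)<M$.

Thus the left side of \eqref{mass} is a smooth function whose Taylor
series at $0$ is the constant $M$, and which is less than $M$ on
$(0,\tau]$. It is not analytic at $0$, so neither is $X$.
\end{proof}

This proves the Vlasov-Poisson theorem of \cite{H}. The trajectory we
used is that of a test particle, since $g_0(\zeta_0)=0$. Replacing the
test particle by a shell shows that analyticity also fails along
trajectories that carry mass.

\begin{prop}
There are a nonnegative datum $f_0\in C_c^\infty$ and a point $\zeta_0$
with $f_0(\zeta_0)>0$ whose trajectory is not analytic at $t=0$.
\end{prop}

\begin{proof}
Let $a\in C^\infty(\R)$ be positive on $(1,2)$ and zero elsewhere, and
define the \emph{shell} $h_0(x,v)=a(|x|)\,b(v+4x/|x|)$. It is symmetric,
and its radial velocities are at most $-3$. Let $f$ and $X$ be the
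solution and trajectories for the datum $g_0$. Let $\tilde X$ be the
trajectories for the datum $g_0+h_0$, and write that solution as $g+h$,
where $g$ and $h$ are the transports of $g_0$ and $h_0$. Both are
symmetric. Choose $\tau>0$ so that in this second solution, for
$|t|\le\tau$, cloud particles have speed less than $2$, and shell
particles avoid the origin and have radial velocity less than $-2$. Put
$U=\{g_0>0\}$.

For $-\tau\le t\le0$ the cloud lies in $|x|\le1+2|t|$ and the shell lies
in $|x|\ge1+2|t|$. By \eqref{gauss}, $E_h$ vanishes on the cloud, so $g$
solves \eqref{VP} by itself. By uniqueness $g=f$ for these times, and
$\tilde X=X$ on $U\times[-\tau,0]$.

Suppose that $X(\zeta,\cdot)$ and $\tilde X(\zeta,\cdot)$ are analytic
on $[-\tau,\tau]$ for every $\zeta\in U$. Then they agree on this
interval, and so $g=f$ there. Comparing accelerations, we find that
$E_h(\cdot,\tau)$ vanishes on the cloud. But at time $\tau$, the shell
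particles that started near $|x|=1$ lie in $|x|<1-2\tau$, and the cloud
particles that started near $|x|=1$ lie in $|x|>1-2\tau$. By
\eqref{gauss}, $E_h$ is nonzero at the latter, a contradiction.

So in one of the two solutions, some trajectory starting in $U$ fails to
be analytic at some time $t_0$. The solution is positive along this
trajectory. Take $t_0$ as the initial time.
\end{proof}

\end{document}
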